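\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Assoc}{\operatorname{Assoc}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

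\title{Coinduced Operads that Contain Every Transfer System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szczesny showed that the coinduction of an intersection operad contains a suboperad realizing any given transfer system. We replace the intersection hypothesis by a weaker condition on two binary operations. This condition is also necessary for left cancellative operads, and it holds for the square of every $\Sigma$-free operad with a binary operation. We then find $\Ninf$-suboperads for all transfer systems inside the coinduced little cubes, Steiner, linear isometries and Barratt--Eccles operads, and we construct an $\Einf$-operad for which this is impossible. As an application of the method, we prove the conjecture of Chan, Cho, Mehrle, Ocal, Osorno, Szczesny and Verdugo that every compatible pair of transfer systems comes from a pairing of $\Ninf$-operads.
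\end{abstract}
\maketitle

\section{Introduction}

A homotopy commutative multiplication on a $G$-space may or may not come with norm maps, which multiply together families of points indexed by an orbit $H/K$. An operad records such a map as a fixed point for a graph subgroup of $G\times\Sigma_n$. Blumberg and Hill \cite{BH15} introduced $\Ninf$-operads to organize these maps. They showed that the homotopy type of an $\Ninf$-operad is determined by the orbits that occur, and these orbits form a transfer system in the sense of \cite{BBR21,Rub21b}. Every transfer system occurs, by work of Guti\'errez--White \cite{GW18}, Bonventre--Pereira \cite{BP21} and Rubin \cite{Rub21a}.

One would like to find these operads inside familiar ones. A non-equivariant operad $P$ has a coinduced $G$-operad
\[NP(n)=N_e^GP(n)=\Map(G,P(n)),\]
which admits every norm as soon as $P$ has a binary operation. Call $P$ \emph{universal} if, for every finite group $G$, every $G$-transfer system is realized by a suboperad of $NP$. Szczesny \cite{Szc25} proved that non-trivial \emph{intersection operads} are universal. These are the operads whose operations are tuples of pairwise ``disjoint'' elements of a monoid. That paper also builds one particular $\Einf$-operad for which the suboperads are $\Ninf$-operads, and observes that for little cubes its construction gives disconnected spaces. It attributes the first counterexample to the approach by suboperads, which concerns the associative operad, to Bonventre \cite[Example B.2.1]{Bon17}.

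We ask which operads are universal. All of our operads and suboperads have exactly one nullary operation. A binary operation $x$ therefore has two \emph{entries} $x_1,x_2\in P(1)$, obtained by filling the other input. We write $\bar x$ for the transpose of $x$, and $u\,x[a,b]$ for its composite with unary operations $u$ at the output and $a,b$ at the inputs. For a submonoid $M\subseteq P(1)$, put
\[\langle x\rangle_M=\{u\,x[a,b] : u,a,b\in M\}.\]

\begin{definition}
A pair $\nu,\mu\in P(2)$ is \emph{independent} if
\[\langle\nu\rangle_M\cap\bigl(\langle\bar\nu\rangle_M\cup\langle\mu\rangle_M\cup\langle\bar\mu\rangle_M\bigr)=\emptyset,\]
where $M$ is generated by $\nu_1,\nu_2,\mu_1,\mu_2$. The operad $P$ is \emph{left cancellative} if $x\mapsto ux$ is injective on $P(1)$ and on $P(2)$ for every $u\in P(1)$.
\end{definition}

The little cubes, Steiner and linear isometries operads are left cancellative, as is any operad for which $P(1)$ is a group. Let $V=\{1,v,s,sv\}$ be the Klein four-group, and let $\tau_0$ be the $V$-transfer system whose only non-identity transfer is $\{1\}\to\{1,v\}$. Our first result is a criterion for universality.

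\begin{mainthm}\label{thmA}
Let $P$ be a $\Sigma$-free operad with $P(2)\neq\emptyset$, and consider the following conditions.
\begin{enumerate}
\item $P$ has an independent pair.
\item $P$ is universal.
\item $N_e^VP$ has a suboperad realizing $\tau_0$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$, and all three are equivalent if $P$ is left cancellative. Every non-trivial intersection operad satisfies $(1)$. With no further hypothesis on $P$, the operad $P\times P$ satisfies $(1)$.
\end{mainthm}

For example, a $\Sigma$-free operad with $P(1)=\ast$ is universal exactly when $|P(2)|>2$. None of these is an intersection operad, since a non-trivial intersection monoid is infinite. The last sentence of the theorem says that $\Map(G\amalg G,P)$ always contains every transfer system, even when $\Map(G,P)$ does not.

Our second result produces $\Ninf$-operads inside the classical operads. For a set $Z$, let $EZ$ be the realization of the simplicial set whose $k$-simplices are $Z^{k+1}$.

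\begin{mainthm}\label{thmB}
Let $P$ be one of the following $\Einf$-operads:
\begin{enumerate}
\item the little cubes operad $\cC_\infty$, the Steiner operad $\cK$, or the linear isometries operad $\cL$;
\item $ER$, where $R$ is any $\Sigma$-free operad in sets with $R(2)\neq\emptyset$, for instance the Barratt--Eccles operad $E\Assoc$;
\item the product of countably infinitely many copies of an arbitrary $\Einf$-operad.
\end{enumerate}
Then for every finite group $G$, every $G$-transfer system is realized by an $\Ninf$-suboperad of $NP$. On the other hand, there is a left cancellative $\Einf$-operad that is not universal.
\end{mainthm}

The same method handles addition and multiplication together. Chan, Cho, Mehrle, Ocal, Osorno, Szczesny and Verdugo \cite{CCM25} proved that a pairing of $\Ninf$-operads determines a compatible pair of transfer systems, and conjectured in \cite[\S1]{CCM25} that every compatible pair arises in this way. They proved several cases, including the one in which the additive system is complete. We prove the conjecture in full.

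\begin{mainthm}\label{thmC}
There is a pairing of $\Einf$-operads $(P_m,P_a)$ with the following property. For every finite group $G$ and every compatible pair $(\tau_m,\tau_a)$ of $G$-transfer systems, the coinduced pairing $(NP_m,NP_a)$ restricts to a pairing of $\Ninf$-suboperads realizing $\tau_m$ and $\tau_a$.
\end{mainthm}

Two questions remain open. We have no necessary and sufficient condition for universality without cancellation; an example shows that $(2)\Rightarrow(1)$ in Theorem~\ref{thmA} fails in that generality. We also do not characterize the $\Einf$-operads that satisfy the conclusion of Theorem~\ref{thmB}.

\subsection{Organization of the paper}
Section~\ref{sec:background} gives a recognition lemma for transfer systems and a way to define suboperads. Section~\ref{sec:pairs} studies independent pairs, and Section~\ref{sec:realize} proves Theorem~\ref{thmA}. The positive part of Theorem~\ref{thmB} is proved in Section~\ref{sec:ninf}. Section~\ref{sec:compatible} proves Theorem~\ref{thmC} and depends only on Section~\ref{sec:background}. The two counterexamples are in the appendices.

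\subsection{Notation and Conventions}
Groups are finite. Spaces are compactly generated and weak Hausdorff, and subspaces and products are formed in that category. The functor $E$ preserves finite products and fixed points, and $EZ$ is contractible when $Z\neq\emptyset$; see \cite{Rub21a} for its use in this subject.

We index operations by finite sets. The composite of $x\in P(X)$ with operations $y^p\in P(Y_p)$ is written $x[y^p]_{p\in X}\in P(\coprod_p Y_p)$. For $S\subseteq X$, the restriction $x|_S\in P(S)$ is obtained by filling the remaining inputs with the nullary operation. We write $x_p\in P(1)$ for the restriction to $p$, and $x_{pq}\in P(2)$ for the restriction to the ordered pair $(p,q)$.

If $Q$ is a $G$-operad, $H\leq G$, and $X$ is a finite $H$-set, then $H$ acts on $Q(X)$ through both $Q$ and $X$. Thus $Q(X)^H$ is the fixed set of the graph subgroup associated to $X$. The action on $NP$ is $(k\cdot x)(g)=x(k^{-1}g)$. So $x\in NP(X)^H$ means that $x(hg)=h_*x(g)$ for all $h\in H$ and $g\in G$, and in that case
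\begin{equation}\label{eq:fixed}
x(hg)_{hp}=x(g)_p,\qquad x(hg)_{hp,hq}=x(g)_{pq}.
\end{equation}
In particular $NP(X)^H\cong P(X)^{[G:H]}$.

\section{Background and Motivation}\label{sec:background}

\subsection{Transfer Systems and Fixed Points}
A transfer system $\tau$ is a partial order $\to$ on the subgroups of $G$ that refines inclusion, is invariant under conjugation, and satisfies $K\cap L\to L$ whenever $K\to H$ and $L\leq H$. A finite $H$-set $X$ is \emph{admissible} if $H_p\to H$ for every $p\in X$.

\begin{definition}
A $\Sigma$-free $G$-operad $Q$ \emph{realizes} $\tau$ if $Q(X)^H\neq\emptyset$ exactly when $X$ is admissible. It is an \emph{$\Ninf$-operad} if, in addition, each non-empty $Q(X)^H$ is contractible.
\end{definition}

We will compute fixed points one step at a time, much as Rubin does for free operads in \cite{Rub21a}.

\begin{lemma}\label{lem:recognize}
A $\Sigma$-free $G$-operad $Q$ realizes $\tau$ if the following hold.
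\begin{enumerate}
\item[(a)] $Q(2)^G\neq\emptyset$, and $Q(H/K)^H\neq\emptyset$ whenever $K\to H$.
\item[(b)] If $X$ is an $H$-orbit with at least two points and $Q(X)^H\neq\emptyset$, then there is a non-constant $H$-map from $X$ to an admissible $H$-set.
\end{enumerate}
\end{lemma}
\begin{proof}
By (a) there are $G$-fixed operations of every arity. Composing one of them with fixed points for the orbits of an admissible set gives a fixed point for that set.

Conversely, let $x\in Q(X)^H$. By restricting $x$ we may assume that $X$ is an orbit. We induct on $|X|$, for all $H$ at once; a single point is admissible. Take $f$ as in (b) and $p\in X$, and put $L=H_{f(p)}$, so that $L\to H$. The fibre $F$ of $f$ through $p$ is an $L$-orbit smaller than $X$, and $x|_F\in Q(F)^L$. By induction $H_p=L_p\to L$, and hence $H_p\to H$.
\end{proof}

The maps in (b) will usually take values in the set of subsets of $G$, on which $G$ acts by left translation.

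\begin{definition}
A \emph{block} for $\tau$ is either the set $\{G,\emptyset\}$ or a set of cosets $\{ghK:h\in H\}$, where $g\in G$ and $K\to H$. Translation permutes the blocks.
\end{definition}

\begin{lemma}\label{lem:block}
Let $L\leq G$. An $L$-orbit $Y$ that is contained in a block is admissible.
\end{lemma}
\begin{proof}
This is clear for the block $\{G,\emptyset\}$. Otherwise, given a point of $Y$, choose $g$ so that this point is $gK$ and the block is $\{ghK:h\in H\}$. Then $LgK\subseteq gH$, so $L\leq gHg^{-1}$. Conjugation and restriction give $L\cap gKg^{-1}\to L$.
\end{proof}

\subsection{Coinduction and Suboperads}
The following example shows both the obstruction and the way around it.

\begin{example}\label{ex:assoc}
An element of $N_e^V\Assoc(2)$ is a function $\chi\colon V\to\{\pm1\}$. It is a fixed point for the free $\{1,v\}$-orbit when $\chi(vg)=-\chi(g)$. In that case $\chi(sg)\chi(g)$ is invariant under both $v$ and $s$, so it is constant. Thus $\chi$ is also odd under $s$ or under $sv$, and no suboperad realizes $\tau_0$.

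If instead there are four distinct operations $\nu,\bar\nu,\mu,\bar\mu$, the function with these values at $1,v,s,sv$ has only the intended symmetry. We will use $\nu$ to mark a coset, and $\mu$ to fill in everything else.
\end{example}

Let $O$ be a $G$-operad. A property of operations of arity at least two is \emph{stable} if it is invariant under $G$ and under bijections, and passes from $x$ to $ux$ and to $x[y^p]_p$ whenever $u$ is unary and each $y^p$ has positive arity. An operation has the property \emph{hereditarily} if all of its restrictions of arity at least two have it.

\begin{lemma}\label{lem:hereditary}
The operations that have a given stable property hereditarily form a $G$-suboperad of $O$. It contains $O(1)$.
\end{lemma}
\begin{proof}
Let $S\subseteq\coprod_p Y_p$ have at least two points, and let $S'$ be the set of $p$ for which $S$ meets $Y_p$. The restriction of $x[y^p]_p$ to $S$ is $x|_{S'}[\,y^p|_{S\cap Y_p}]_{p\in S'}$. If $|S'|\geq2$, it inherits the property from $x|_{S'}$. If $S'=\{p\}$, it equals $x_p\,(y^p|_S)$ and inherits the property from $y^p|_S$.
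\end{proof}

\section{Independent Pairs}\label{sec:pairs}

In this section $P$ is a $\Sigma$-free operad in sets. The entries of $u\,x[a,b]$ are $ux_1a$ and $ux_2b$. We give two sources of independent pairs, according to whether or not the entries of an operation can be made equal.

\begin{lemma}\label{lem:free}
Let $x\in P(2)$, and let $M$ be generated by $x_1,x_2$. If $ux_1a\neq ux_2b$ for all $u,a,b\in M$, then $P$ has an independent pair.
\end{lemma}
\begin{proof}
By hypothesis, two words in $x_1,x_2$ that differ in some position have different values. If $w$ is a proper prefix of $w'=wx_iw''$ and $j\neq i$, then $wx_j$ and $w'x_j$ differ in some position, so $w$ and $w'$ also have different values. Hence $M$ is free on $x_1,x_2$.

Put $\nu=x[x_1,x_1]$ and $\mu=x[x_2,x_2]$. Their entries are the four words of length two, and these freely generate a submonoid $M'$. Let $y\in\{\nu,\bar\nu,\mu,\bar\mu\}$. The entries of any element of $\langle y\rangle_{M'}$, read as words in the generators of $M'$, first differ at the letters $y_1$ and $y_2$. So the four sets $\langle y\rangle_{M'}$ are disjoint.
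\end{proof}

\begin{corollary}\label{cor:intersection}
A non-trivial intersection operad has an independent pair.
\end{corollary}
\begin{proof}
Such an operad has a binary operation $x$, which is a pair of disjoint elements $x_1,x_2$ of its monoid. By the axioms of \cite[Definition 3.1]{Szc25}, the elements $ux_1a$ and $ux_2b$ are again disjoint, and disjoint elements are distinct. Lemma~\ref{lem:free} applies.
\end{proof}

\begin{lemma}\label{lem:equal}
Suppose that $P$ has no independent pair, and that $x,y\in P(2)$ have all four entries equal to $z$. Then there is $r\in\{y,\bar y\}$ such that
\[z^k\,x[z^k,z^k]=z^k\,r[z^k,z^k]\quad\text{for all large }k.\]
\end{lemma}
\begin{proof}
For $w,w'\in P(2)$, write $w\approx w'$ if $z^kw[z^i,z^j]=z^kw'[z^{i'},z^{j'}]$ for some non-negative exponents. This is an equivalence relation because the powers of $z$ commute. The map $w\mapsto zw$ induces an injection $\phi$ on the set of classes $\cl(w)$.

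For $n\geq1$, the operations $x[z^{n-1},z^{n-1}]$ and $y[z^{n-1},z^{n-1}]$ have all entries equal to $z^n$, and they are not independent. Hence $\phi^{na}\cl(x)=\phi^{na'}\cl(r)$ for some $a,a'\geq0$ and some $r\in\{\bar x,y,\bar y\}$. By injectivity, $\phi^d\alpha=\beta$ for some multiple $d\geq0$ of $n$, where $(\alpha,\beta)$ is one of the two orderings of $\cl(x),\cl(r)$.

Let $n$ run through the factorials. The same $r$ and the same ordering occur infinitely often. If one of the corresponding exponents $d$ is zero, then $\alpha=\beta$. Otherwise there are two different exponents $d<d'$, and injectivity gives $\phi^{d'-d}\alpha=\alpha$. A further exponent divisible by $d'-d$ then gives $\alpha=\beta$ again.

Thus $z^kx[z^i,z^j]=z^kr[z^{i'},z^{j'}]$ for some exponents. Comparing entries gives $z^{k+1+i}=z^{k+1+i'}$ and $z^{k+1+j}=z^{k+1+j'}$. After composing with $[z^{k+1},z^{k+1}]$ we may therefore take $i=i'$ and $j=j'$. Composing with further powers of $z$ gives the stated equation. Finally $r\neq\bar x$, since otherwise $z^kx[z^k,z^k]$ would equal its transpose.
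\end{proof}

\begin{corollary}\label{cor:square}
If $P(2)\neq\emptyset$, then $P\times P$ has an independent pair.
\end{corollary}
\begin{proof}
Suppose not. Then the diagonal suboperad $P$ has none either, so by Lemma~\ref{lem:free} some $x\in P(2)$ has equal entries $x_1=x_2=z$. Apply Lemma~\ref{lem:equal} in $P\times P$ to $(x,\bar x)$ and $(x,x)$. Whichever $r$ occurs, one coordinate of the resulting equation says that $z^kx[z^k,z^k]$ equals its transpose. This contradicts $\Sigma$-freeness.
\end{proof}

\section{Realizing Transfer Systems}\label{sec:realize}

\subsection{Frames and Cuts}
We work with a slightly more flexible structure than an independent pair, because Section~\ref{sec:ninf} needs infinitely many of them at once.

\begin{definition}
A \emph{frame} on $P$ is a pair $(U,W)$ of disjoint subsets of $P(2)$ such that each is closed under $x\mapsto u\,x[a,b]$ for all $u,a,b\in P(1)$, and there exist $\nu\in U$ and $\mu\in P(2)$ with $\bar\nu,\mu,\bar\mu\in W$.

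A \emph{cut} of $x\in NP(S)$ for this frame is a non-constant function $f$ from $S$ to a block such that, whenever $f(p)\neq f(q)$,
\[x(g)_{pq}\in U\ \text{ for }g\in f(p),\qquad x(g)_{pq}\in W\ \text{ for }g\notin f(p).\]
\end{definition}

Let $\cF$ be a non-empty family of frames. Having a cut for some frame in $\cF$ is a stable property. Indeed, if $f$ is a cut of $x$, then $p\mapsto kf(p)$ is a cut of $k\cdot x$, the function $f$ itself is a cut of $ux$, and its composite with $\coprod_pY_p\to S$ is a cut of $x[y^p]_p$. Let
\[N^\tau_\cF P\subseteq NP\]
be the suboperad given by Lemma~\ref{lem:hereditary}.

An operation can have many cuts. The next lemma shows that those of a fixed point on an orbit are nevertheless equivariant.

\begin{lemma}\label{lem:equivariant}
Let $X$ be an $H$-orbit, let $Z$ be an $H$-set, and let $\ell$ be an $H$-map from the ordered pairs of distinct points of $X$ to $Z$. Suppose that $f\colon X\to Z$ is non-constant and that $\ell(p,q)=f(p)$ whenever $f(p)\neq f(q)$. Then $f$ is an $H$-map.
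\end{lemma}
\begin{proof}
Fix $h\in H$. The function $f'(p)=hf(h^{-1}p)$ satisfies the same hypothesis. Evaluating $\ell(r,t)$ shows:
\begin{equation}\label{eq:star}
\text{if }f(r)\neq f'(r),\text{ then every }t\in X\text{ has }f(t)=f(r)\text{ or }f'(t)=f'(r).
\end{equation}
Some pair $p,q$ is separated by both $f$ and $f'$. If not, choose $p,q$ separated by $f$. Every point is separated by $f$ from one of them, which forces $f'$ to be constant. For a pair separated by both, the hypothesis gives $f(p)=f'(p)=a$ and $f(q)=f'(q)=b$, with $a\neq b$.

If $f(r)\neq f'(r)$, then \eqref{eq:star} for $t=p$ and $t=q$ gives $\{f(r),f'(r)\}=\{a,b\}$. It follows that $f$ and $f'$ have the same image, so $f(X)$ is $H$-invariant. If $f$ takes a third value $f(t)$, then $f'(t)=f(t)$, and \eqref{eq:star} shows that no such $r$ exists. In that case $f=f'$ for every $h$, and we are done.

There remains the case $f(X)=\{a,b\}$. Put $F=f^{-1}(a)$. If $ha=a$, then $(f')^{-1}(a)=hF$. By \eqref{eq:star}, one of $F\setminus hF$ and $hF\setminus F$ is empty, so $hF=F$. Thus $H_a$ preserves $F$. Since $H$ is transitive on $X$, the subgroup $H_a$ has index two, and its orbits are $F$ and $X\setminus F$. The other elements of $H$ exchange these orbits and also exchange $a$ and $b$. Hence $f$ is equivariant.
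\end{proof}

\begin{theorem}\label{thm:frames}
If $P$ is $\Sigma$-free and $\cF$ is a non-empty family of frames, then $N^\tau_\cF P$ realizes $\tau$.
\end{theorem}
\begin{proof}
We check the conditions of Lemma~\ref{lem:recognize}. For (a), choose a frame $(U,W)\in\cF$ with operations $\nu,\mu$. The constant function with value $\nu$ is $G$-fixed and has the cut $f(1)=G$, $f(2)=\emptyset$.

Now let $K\to H$ with $K\neq H$. Let $\eta\in P(H/K)$ be an iterated composite of $\mu$. Let $\xi=\nu[1,\eta']\in P(H/K)$, where the first input is the coset $K$ and $\eta'$ is an iterated composite of $\mu$ on the remaining cosets (the identity if only one remains). Then every $\eta_{pq}$ lies in $W$, while $\xi_{pq}$ lies in $U$ if $p=K$ and in $W$ otherwise. Define $x\in NP(H/K)^H$ by
\[x(h)=h_*\xi,\qquad x(hr)=h_*\eta\qquad(h\in H),\]
where $r$ runs through representatives of the cosets $Hr\neq H$. Then $x(g)_{pq}$ lies in $U$ if $g\in p$ and in $W$ otherwise. So for every $S\subseteq H/K$ with at least two points, the inclusion into the block $H/K$ is a cut of $x|_S$.

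For (b), let $X$ be an $H$-orbit with at least two points, and let $x\in N^\tau_\cF P(X)^H$. Choose a cut $f$ of $x$, for some frame $(U,W)$. By \eqref{eq:fixed}, the function
\[\ell(p,q)=\{g\in G: x(g)_{pq}\in U\}\]
is equivariant. Since $U\cap W=\emptyset$, we have $\ell(p,q)=f(p)$ whenever $f(p)\neq f(q)$. So $f$ is an $H$-map by Lemma~\ref{lem:equivariant}, and its image is admissible by Lemma~\ref{lem:block}.
\end{proof}

\begin{corollary}\label{cor:universal}
A $\Sigma$-free operad with an independent pair is universal.
\end{corollary}
\begin{proof}
Let $\nu,\mu$ be independent, and let $M$ be generated by their entries. The operations all of whose entries lie in $M$ form a suboperad $P'$ with $P'(1)=M$. The sets $U=\langle\nu\rangle_M$ and $W=\langle\bar\nu\rangle_M\cup\langle\mu\rangle_M\cup\langle\bar\mu\rangle_M$ form a frame on $P'$. Apply Theorem~\ref{thm:frames} to $P'$.
\end{proof}

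\subsection{The Converse}
We now show that a left cancellative operad without an independent pair behaves like the associative operad in Example~\ref{ex:assoc}.

\begin{theorem}\label{thm:converse}
Let $P$ be $\Sigma$-free and left cancellative, with no independent pair. Suppose that a $V$-suboperad $Q\subseteq N_e^VP$ has a binary operation $w$ with $v\cdot w=\bar w$. Then it has a binary operation $y$ with $s\cdot y=\bar y$ or $sv\cdot y=\bar y$. In particular, $Q$ does not realize $\tau_0$.
\end{theorem}
\begin{proof}
\emph{Step 1: if $R$ is a suboperad of a finite power of $P$ and $R(2)\neq\emptyset$, then any two elements of $R(1)$ have a common right multiple in $R(1)$.}

Let $y\in R(2)$ and fix a coordinate of the power. By Lemma~\ref{lem:free} and cancellation, there are words $A,B$ in $y_1,y_2$ such that $y_1A=y_2B$ in this coordinate. Replacing $A,B$ by $Ay_2B$ and $By_1A$, we may assume that they have the same length. Then $y[A,B]$ has equal entries in the chosen coordinate, and in every coordinate where $y$ already did. Repeating this, we find $c,d\in R(1)$ with $y_1c=y_2d$.

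In particular, some $y\in R(2)$ has equal entries $y_1=y_2=z$. Given $a,b\in R(1)$, apply the previous paragraph to $y[a,b]$ to get $zac=zbd$, and cancel $z$.

\emph{Step 2: orientations.}
Let $R\subseteq P$ be the suboperad of values of elements of $Q$; by $V$-invariance it is the image of any one coordinate projection. For $y,y'\in R(2)$, write $y\sim y'$ if $y[a,b]=y'[a',b']$ for some $a,b,a',b'\in R(1)$. This is an equivalence relation by Step 1. Cancellation gives the following fact, both in $R$ and in $Q$:
\begin{equation}\label{eq:determined}
\text{for fixed }y,\text{ an operation of the form }y[a,b]\text{ is determined by its entries.}
\end{equation}

We claim that $y\not\sim\bar y$. If $y[a,b]=\bar y[a',b']$, then by Step 1 we may assume that this operation has equal entries. Its transpose $y[b',a']$ has the same entries, so it equals $y[a,b]$ by \eqref{eq:determined}. This contradicts $\Sigma$-freeness.

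By Step 1, any $y,y'\in R(2)$ are equivalent to operations whose four entries agree. Lemma~\ref{lem:equal} and cancellation then give $y\sim y'$ or $y\sim\bar y'$. So there are exactly two classes, and transposition exchanges them.

\emph{Step 3: the extra fixed point.}
Label the two classes $\pm1$, and let $\chi(g)$ be the class of $w(g)$. Then $\chi(vg)=-\chi(g)$. As in Example~\ref{ex:assoc}, after possibly replacing $s$ by $sv$ we have $\chi(sg)=-\chi(g)$. Define an involution of $Q(2)$ by $\theta y=s\cdot\bar y$. Then $(\theta w)(g)\sim w(g)$ for every $g$.

By Step 1 for $Q$, choose $w[a,b]$ and $(\theta w)[a',b']$ in $Q(2)$ with all four entries equal to some $z\in Q(1)$. Apply Lemma~\ref{lem:equal} in each coordinate and cancel on the left. Since the two operations are equivalent in each coordinate, the transposed alternative cannot occur. They therefore become equal after composing with $[z^k,z^k]$ for large $k$. Renaming, we have
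\[y=w[a,b]=(\theta w)[a',b']\quad\text{with }a,b,a',b'\in Q(1).\]
Choose $c,d\in Q(1)$ with $y_1c=(s\cdot y_2)d$, and replace $y$ by $y[c,s\cdot d]$. This keeps the displayed form and arranges that $y_1=s\cdot y_2$. Now $\theta y=w[s\cdot b',s\cdot a']$ has the same entries as $y=w[a,b]$. By \eqref{eq:determined}, $\theta y=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Corollary~\ref{cor:universal} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate. Theorem~\ref{thm:converse} gives $(3)\Rightarrow(1)$ for left cancellative operads. The last two assertions are Corollaries~\ref{cor:intersection} and~\ref{cor:square}.
\end{proof}

\section{Models for \texorpdfstring{$\Ninf$}{N-infinity}-operads}\label{sec:ninf}

Fix $G$ and $\tau$. For each operad in Theorem~\ref{thmB} we define a suboperad that realizes $\tau$, and then contract its fixed sets.

\subsection{Barratt--Eccles Operads and Countable Powers}
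The two arguments here adapt an idea from \cite[\S6]{Szc25}: control the fixed points by a discontinuous invariant, which a homotopy can change instantly.

\begin{theorem}
If $R$ is a $\Sigma$-free operad in sets with $R(2)\neq\emptyset$, then $N(ER)$ has an $\Ninf$-suboperad realizing $\tau$.
\end{theorem}
\begin{proof}
Regard a point of $EZ$ as a step function $(0,1)\to Z$, ignoring its values at the finitely many jumps. The point of the simplex $(z_0,\dots,z_k)$ with barycentric coordinates $(t_0,\dots,t_k)$ takes the value $z_i$ on successive intervals of length $t_i$. In this description, induced maps and the isomorphism $E(Z\times Z')\cong EZ\times EZ'$ are pointwise. Taking the first and last values therefore defines a map of $G$-operads in sets
\[\omega\colon N(ER)=E(NR)\longrightarrow N(R\times R).\]
By Theorem~\ref{thmA}, some $Q_0\subseteq N(R\times R)$ realizes $\tau$. Put $Q=\omega^{-1}(Q_0)$. Then $Q(X)^H$ is empty unless $X$ is admissible.

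If $X$ is admissible, choose $(y',y'')\in Q_0(X)^H$. At time $t\in[0,1]$, compress a step function linearly into $(t/2,1-t/2)$, and extend it by $y'$ on the left and $y''$ on the right. On simplices this is given by continuous maps $\Delta^k\times[0,1]\to\Delta^{k+2}$ compatible with faces and degeneracies, so it is a homotopy. It preserves $H$-fixed points, and $\omega$ takes the value $(y',y'')$ whenever $t>0$. Hence it contracts $Q(X)^H$.
\end{proof}

\begin{remark}
For $R=\Assoc$, these suboperads cannot in general be chosen simplicial. Their vertices would form a suboperad of $N\Assoc$ realizing $\tau$, contrary to Example~\ref{ex:assoc}. Simplicial suboperads do exist in $NE(\Assoc\times\Assoc)$, namely the operads $EQ_0$.
\end{remark}

\begin{theorem}
If $P$ is an $\Einf$-operad, then $N(P^\NN)$ has an $\Ninf$-suboperad realizing $\tau$.
\end{theorem}
\begin{proof}
Identify $N(P^\NN)$ with the operad of sequences $(x^m)_{m\geq1}$ in $N(P\times P)$. Choose $Q_0\subseteq N(P\times P)$ realizing $\tau$, and let $Q$ consist of the sequences that eventually lie in $Q_0$. This is a suboperad, and $Q(X)^H$ is empty unless $X$ is admissible.

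If $X$ is admissible, choose a contraction $c_t$ of the contractible space $N(P\times P)(X)^H$ to a point of $Q_0(X)^H$. The homotopy $(x^m)_m\mapsto(c_{\min(mt,1)}(x^m))_m$ is continuous. For $t>0$, all but finitely many terms equal the chosen point, so the homotopy contracts $Q(X)^H$.
\end{proof}

\subsection{Little Cubes and Steiner Operads}
Here we use separation by coordinate hyperplanes, which also underlies Berger's complete graph operad \cite{Ber97}.

For little cubes, let $D$ be the monoid of increasing affine self-embeddings of $(0,1)$. For the Steiner operad \cite{Ste79}, let $D$ be the monoid, under pointwise composition, of paths $d$ of strictly increasing $1$-Lipschitz maps $\RR\to\RR$ with $d(1)=\mathrm{id}$. In the second case, the image of $d$ means the image of $d(0)$. In both cases $D$ is convex. Write $d<d'$ if the image of $d$ lies to the left of the image of $d'$. Then $d<d'$ implies $uda<ud'b$ for all $u,a,b\in D$.

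Let $P(X)$ consist of the families $(x_p^k)_{p\in X,\,k\geq1}$ in $D$, almost all equal to the identity, such that for any $p\neq q$ the elements $x_p^k$ and $x_q^k$ are comparable under $<$ for some $k$. Taking cartesian products over $k$ identifies $P$ with $\cC_\infty$ in the first case, and with a suboperad of $\cK$ in the second.

\begin{theorem}
The operads $N\cC_\infty$ and $N\cK$ have $\Ninf$-suboperads realizing $\tau$.
\end{theorem}
\begin{proof}
For $m\geq1$, consider the binary operations whose two entries are comparable in both of the coordinates $2m-1$ and $2m$. Let $U_m$ consist of those with pattern $(<,>)$, and let $W_m$ consist of those with any of the other three patterns. This is a frame, with $\mu$ of pattern $(<,<)$. Let $\cF$ be the family of all these frames. By Theorem~\ref{thm:frames}, $Q=N^\tau_\cF P$ realizes $\tau$.

Let $X$ be admissible. Grouping the coordinates in pairs, write $x\in Q(X)^H$ as a sequence $(x^{(1)},x^{(2)},\dots)$ in the convex set
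\[Z=\Map(G\times X,D^2)^H.\]
Suppose that a sequence in $Z$ is eventually the identity and contains, in any positions, all the non-identity terms of some element of $Q(X)^H$. Then it also lies in $Q(X)^H$. Indeed, each cut refers to a single term and so carries over, and the cuts on two-element subsets supply the required disjointness.

Theorem~\ref{thm:frames}, applied to the suboperad of $P$ that uses only the first two coordinates, gives $y\in Z$ with $(y,1,1,\dots)\in Q(X)^H$. We contract $Q(X)^H$ to this point in three stages.

In the first stage, start from $x$ at $t=0$. For $t\in[\frac1{m+1},\frac1m]$ use the sequence
\[\bigl(x^{(1)},\dots,x^{(m)},\ (1-\lambda)x^{(m+1)}+\lambda x^{(m)},\ x^{(m+1)},x^{(m+2)},\dots\bigr),\]
where $\lambda$ increases linearly from $0$ to $1$ on that interval. These formulas agree at the endpoints, and the stage ends at $(x^{(1)},x^{(1)},x^{(2)},\dots)$. In the second stage, move the first term linearly to $y$. In the third, move all the other terms linearly to the identity. At every moment the sequence contains either all the terms of $x$ or the term $y$, so it lies in $Q(X)^H$.

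A compact subset of $Q(X)^H$ uses only the first $k$ terms, for some $k$. On it, the homotopy uses only the first $k+1$ terms, and the first stage is stationary for $t\leq\frac1{k+1}$. Hence the homotopy is continuous.
\end{proof}

\subsection{The Linear Isometries Operad}
An element $x\in N\cL(X)$ is a family of linear isometries $x(g)_p$ of $\RR^\infty$ such that $x(g)_p\perp x(g)_q$ for $p\neq q$, where $\perp$ means that the images are orthogonal. We say that $x$ has \emph{scalar columns} if for all $p,g,g'$ there is $c\in\RR$ with
\[\langle x(g)_p\,a,\ x(g')_p\,b\rangle=c\,\langle a,b\rangle\quad\text{for all }a,b\in\RR^\infty.\]
The scalars multiply under composition, so these elements form a $G$-suboperad $O$. The strict columns of \cite{Szc25} are the case $c\in\{0,1\}$. Allowing the intermediate values is what makes a contraction possible.

\begin{theorem}
The operad $N\cL$ has an $\Ninf$-suboperad realizing $\tau$.
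\end{theorem}
\begin{proof}
An \emph{orthogonal cut} of $x\in O(S)$ is a non-constant function $f$ from $S$ to a block such that, whenever $f(p)\neq f(q)$,
\[x(g)_p\perp x(g')_q\quad\text{unless}\quad g'g^{-1}f(p)=f(q).\]
Having an orthogonal cut is stable. It is $G$-invariant, composition at the inputs shrinks images, and composition with $u\in O(1)$ at the output multiplies inner products by scalars. Let $Q\subseteq O$ be the suboperad given by Lemma~\ref{lem:hereditary}.

For an $H$-set $X$, choose isometries with pairwise orthogonal images, indexed by the $H$-orbits of $G\times X$. Let $y(g)_p$ be the one indexed by the orbit of $(g,p)$, as in \cite[\S5]{Szc25}. Then $y\in O(X)^H$. If $X=H/K$ with $K\to H$, then inclusion into the block $H/K$ is an orthogonal cut of every restriction of $y$ of arity at least two. If $H=G$ and $X$ is two fixed points, then any bijection $X\to\{G,\emptyset\}$ is an orthogonal cut. This verifies Lemma~\ref{lem:recognize}(a).

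For (b), let $f$ be an orthogonal cut of a fixed point $x$ on an $H$-orbit. Since $x(hg)_{hp}=x(g)_p$, we have
\[f(hp)\in\{f(p),\,hf(p)\}\quad\text{for all }h\text{ and }p.\]
Suppose that $f(hp)=f(p)$. Choose $q=kp$ with $f(q)\neq f(p)$, so that $f(q)=kf(p)$. Then $hp=(hk^{-1})q$ and $f(hp)\neq f(q)$, whence $f(hp)=hk^{-1}f(q)=hf(p)$. So $f$ is equivariant in every case, and Lemma~\ref{lem:block} applies. Thus $Q$ realizes $\tau$.

Let $X$ be admissible, and let $y$ be as above. Choose $\alpha\perp\beta$ in $\cL(1)$. The space $\cL(1)$ is path connected and its elements give $G$-fixed points of $Q(1)$. Composition at the output therefore gives a homotopy from $x$ to $\alpha x$ on $Q(X)^H$. Continue with
\[x^t(g)_p=\cos t\cdot\alpha\, x(g)_p+\sin t\cdot\beta\, y(g)_p,\qquad 0\leq t\leq\pi/2.\]
We have
\[\langle x^t(g)_p\,a,x^t(g')_q\,b\rangle=\cos^2t\,\langle x(g)_p\,a,x(g')_q\,b\rangle+\sin^2t\,\langle y(g)_p\,a,y(g')_q\,b\rangle,\]
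so $x^t\in O(X)^H$. If $x(g)_p\perp x(g')_q$, then these two isometries are different. By \eqref{eq:fixed}, the points $(g,p)$ and $(g',q)$ then lie in different orbits, and so $y(g)_p\perp y(g')_q$ as well. Hence every orthogonal cut of a restriction of $x$ remains one for $x^t$. This contracts $Q(X)^H$ to $\beta y$.
\end{proof}

Together with Appendix~\ref{app:einf}, this proves Theorem~\ref{thmB}.

\section{Realizing Compatible Pairs}\label{sec:compatible}

\subsection{Pairings and Compatibility}
We use the following form of compatibility, due to Blumberg and Hill \cite{BH22}; see \cite{Cha22} for the equivalent condition on subgroups.

\begin{definition}
A pair $(\tau_m,\tau_a)$ is \emph{compatible} if, whenever $K\to H$ in $\tau_m$ and $Y$ is a $\tau_a$-admissible $K$-set, the $H$-set $\Map_K(H,Y)$ is $\tau_a$-admissible.
\end{definition}

Next we recall May's pairings \cite[Chapter VI]{May77}, indexed by finite sets. Ordering the products lexicographically gives the usual formulation.

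\begin{definition}
A \emph{pairing} of $G$-operads $(\cM,\cA)$ consists of $G$-maps
\[\lambda\colon\cM(I)\times\prod_{i\in I}\cA(X_i)\longrightarrow\cA\Bigl(\prod_{i\in I}X_i\Bigr),\]
natural in bijections of $I$ and of the $X_i$, such that $\lambda(1;x)=x$ and $\lambda(m;(1)_i)=1$, and
\begin{align*}
\lambda\bigl(m[m^i]_i;\,(x^{ij})_{i,j}\bigr)&=\lambda\bigl(m;\,(\lambda(m^i;(x^{ij})_j))_i\bigr),\\
\lambda\bigl(m;\,(x^i[y^{i,p}]_{p\in X_i})_i\bigr)&=\lambda\bigl(m;(x^i)_i\bigr)\bigl[\lambda(m;(y^{i,p_i})_i)\bigr]_{(p_i)\in\prod X_i}.
\end{align*}
\end{definition}

The idea of building a pairing from an action of one monoid on another comes from \cite{CCM25}. Our additive monoid will be a partially commutative monoid in the sense of Cartier and Foata \cite{CF69}. Its generators commute only when the multiplicative operad requires it, and this is what limits the additive fixed points.

\subsection{The Two Operads}
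For a transfer system $\tau$, let $A(\tau)$ be the set of \emph{letters} $(B,b,i,j)$, where $B$ is a block, $b\in B$, and $i,j\in\NN$. The group $G$ acts through $B$ and $b$. Two letters are in the same \emph{class} if they have the same $B$ and the same $i$. We need the following facts.
\begin{enumerate}
\item[(A1)] A finite $H$-invariant subset of a class is admissible, by Lemma~\ref{lem:block}.
\item[(A2)] If $K\to H$, then $H/K$ embeds $H$-equivariantly in a class. Also, some class contains two distinct $G$-fixed letters.
\item[(A3)] There are countably infinitely many classes, and each is countably infinite.
\end{enumerate}

Fix a compatible pair $(\tau_m,\tau_a)$. Let $M$ be the free monoid on $A(\tau_m)$. Write $u\perp u'$ if the words $u$ and $u'$ differ in some position, and their letters in the first such position lie in the same class. This relation is symmetric, irreflexive and $G$-invariant, and $u\perp u'$ implies $wua\perp wu'b$. So the families of pairwise $\perp$ words form a $\Sigma$-free $G$-operad $\cM(I)\subseteq M^I$, with composition given by concatenation.

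\begin{lemma}\label{lem:mult}
The operad $\cM$ realizes $\tau_m$.
\end{lemma}
\begin{proof}
One-letter words and (A2) give Lemma~\ref{lem:recognize}(a). For (b), let $m\in\cM(X)^H$, where $X$ is an orbit with at least two points. No word $m_p$ is a prefix of another, so each has a letter $f(p)$ immediately after their longest common prefix. The function $f$ is equivariant and non-constant. Any two of its values lie in the same class, so its image is admissible by (A1).
\end{proof}

Let $T$ be the monoid generated by the set $M\times A(\tau_a)$, subject to the relations
\[(u,a)(u',a')=(u',a')(u,a)\quad\text{whenever }u\perp u'.\]
The group $G$ acts diagonally on the generators. The monoid $M$ acts on $T$ by endomorphisms, through $w\ast(u,a)=(wu,a)$, and this action is $G$-equivariant. If $w\perp w'$, then every element of $w\ast T$ commutes with every element of $w'\ast T$.

The sets $T^X$ form a $G$-operad, in which $x[y^p]_p$ has entries $x_p\,y^p_i$.

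\begin{definition}
A \emph{split} of $x\in T^S$ is a triple $(t,u,f)$, where $t\in T$, $u\in M$, and $f$ is a non-constant function from $S$ to a single class of $A(\tau_a)$, such that
\[x_p\in t\,(u,f(p))\,T\quad\text{for all }p\in S.\]
Having a split is a stable property. Let $\cA$ be the suboperad of operations that have it hereditarily.
\end{definition}

\begin{lemma}\label{lem:splits}
Let $(t,u,f)$ and $(t',u',f')$ be splits of the same $x$. Then either $u\perp u'$, or $u=u'$ and $f=f'$. Moreover, $x_p\neq x_q$ whenever $f(p)\neq f(q)$.
\end{lemma}
\begin{proof}
Suppose that $u\perp u'$ fails. Deleting every generator whose first coordinate is neither $u$ nor $u'$ defines a homomorphism $\pi$ from $T$ to the free monoid on $\{u,u'\}\times A(\tau_a)$, because no relation involves two of the surviving generators.

Since $f$ is non-constant, $\pi(t)$ is the longest common prefix of the words $\pi(x_p)$, and the next letter of $\pi(x_p)$ is $(u,f(p))$. The same reasoning shows that this letter is $(u',f'(p))$. This proves the first assertion. Taking the two splits to be equal proves the second.
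\end{proof}

\begin{theorem}\label{thm:add}
The operad $\cA$ realizes $\tau_a$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:splits}, applied to two-element subsets, shows that the entries of any operation in $\cA$ are distinct. So $\cA$ is $\Sigma$-free. For the embeddings $f$ in (A2), the families $x_p=(1,f(p))$ give Lemma~\ref{lem:recognize}(a).

For (b), let $X$ be an $H$-orbit with at least two points, let $x\in\cA(X)^H$, and choose a split $(t,u,f)$ of $x$. For every $h\in H$, the triple $(ht,\,hu,\,hfh^{-1})$ is also a split of $x$. Lemma~\ref{lem:splits} now has two consequences.

First, the distinct words in the orbit $Hu$ are pairwise $\perp$, so they form a point of $\cM(Hu)^H$. By Lemma~\ref{lem:mult}, the stabilizer $K=H_u$ satisfies $K\to H$ in $\tau_m$.

Second, $kfk^{-1}=f$ for every $k\in K$. Thus $f$ is a $K$-map, and its image $Y$ is a $\tau_a$-admissible $K$-set by (A1).

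The adjoint $X\to\Map_K(H,Y)$ of $f$ is a non-constant $H$-map. Its target is $\tau_a$-admissible by compatibility, as required.
\end{proof}

\subsection{The Pairing}

\begin{lemma}\label{lem:pairing}
The formula
\[\lambda\bigl(m;(x^i)_i\bigr)_{(p_i)}=\prod_{i\in I}m_i\ast x^i_{p_i}\]
defines a pairing of $G$-operads $(\cM,\cA)$.
\end{lemma}
\begin{proof}
The factors commute because the words $m_i$ are pairwise $\perp$. So the product is well defined, $G$-equivariant and natural in bijections.

To see that the result lies in $\cA$, let $S\subseteq\prod_i X_i$ have at least two points. For some $i$, the projection $S_i\subseteq X_i$ of $S$ has at least two points. Choose a split $(t,u,f)$ of $x^i|_{S_i}$. Moving the $i$-th factor to the front shows that $(m_i\ast t,\ m_iu,\ f\circ\mathrm{pr}_i)$ is a split of the restriction of $\lambda(m;(x^i)_i)$ to $S$.

The unit conditions are immediate. The other two axioms are the identities
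\begin{align*}
\prod_{i,j}(m_im^i_j)\ast x^{ij}_{p_{ij}}&=\prod_i m_i\ast\Bigl(\prod_j m^i_j\ast x^{ij}_{p_{ij}}\Bigr),\\
\prod_i m_i\ast\bigl(x^i_{p_i}\,y^{i,p_i}_{q_i}\bigr)&=\Bigl(\prod_i m_i\ast x^i_{p_i}\Bigr)\Bigl(\prod_i m_i\ast y^{i,p_i}_{q_i}\Bigr).
\end{align*}
The first holds because $M$ acts by endomorphisms. The second holds because, in addition, factors with different indices $i$ commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Apply $E$. By Lemma~\ref{lem:mult}, Theorem~\ref{thm:add} and Lemma~\ref{lem:pairing}, $(E\cM,E\cA)$ is a pairing of $\Ninf$-operads realizing $(\tau_m,\tau_a)$.

Let $(P_m,P_a)$ be the pairing obtained when $G$ is trivial. Apart from the group action, the construction depends only on the two alphabets and their partitions into classes. By (A3), the underlying non-equivariant pairing of $(E\cM,E\cA)$ is therefore isomorphic to $(P_m,P_a)$, whatever $G$, $\tau_m$ and $\tau_a$ may be.

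Finally, the map $x\mapsto(g\mapsto g^{-1}x)$ embeds any $G$-operad in the coinduction of its underlying operad. These embeddings commute with $\lambda$, because $\lambda$ is equivariant.
\end{proof}

\appendix

\section{Cancellation Cannot Be Dropped}

We give a universal operad with no independent pair. Let $M$ be the free left regular band monoid on a countably infinite alphabet. Its elements are the words without repeated letters, and the product concatenates two words and deletes later repetitions. Put
\[P(X)=\Assoc(X)\times M^X,\]
where $\Assoc(X)$ is the set of linear orders on $X$. This operad is $\Sigma$-free. Given $\nu,\mu\in P(2)$, let $z=\nu_1\nu_2\mu_1\mu_2$. Then $z\nu$ has both entries equal to $z$, so it equals $z\mu$ or $z\bar\mu$. Hence there is no independent pair.

Fix $G$ and $\tau$. Identify the subsets of $G$ with some of the letters, and let $M_G\subseteq M$ consist of the words in those letters. The $G$-monoid $M_G$ embeds in $\Map(G,M)$ by $w\mapsto(g\mapsto g^{-1}w)$. So $NP$ has a suboperad whose operations on $S$ consist of orders $(<_g)_{g\in G}$ on $S$ and words $x_p\in M_G$. Consider the following stable property: there are $u\in M_G$ and a non-constant function $f$ from $S$ to a block such that
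\[x_p\in u\,f(p)\,M_G\ \text{ for all }p,\qquad p<_gq\ \text{ whenever }g\in f(p)\text{ and }f(p)\neq f(q).\]
We claim that the suboperad given by Lemma~\ref{lem:hereditary} realizes $\tau$.

For Lemma~\ref{lem:recognize}(a), in arity two take the one-letter words $G$ and $\emptyset$, with $1<_g2$ for all $g$. On $H/K$ take $x_p=p$, with any $H$-equivariant family of orders in which $hK$ is least for $<_h$.

For (b), consider a fixed point on an $H$-orbit, with $u$ and $f$ as above. The word $u$ is an initial segment of every $x_p$, so each of its letters is $H$-fixed. If no value of $f$ occurs in $u$, then $f(p)$ is the letter following $u$ in $x_p$. In this case $f$ is equivariant and Lemma~\ref{lem:block} applies.

Otherwise $f$ takes an $H$-fixed value $a$, which we may assume is non-empty: for the block $\{G,\emptyset\}$, take $a=G$. Let $g\in a$ and $F=f^{-1}(a)$. For every $h\in H$, the set $F$ is an initial segment for both $<_g$ and $<_{hg}$. By equivariance, $hF$ is also an initial segment for $<_{hg}$, so $hF=F$. This contradicts transitivity, and the claim follows.

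\section{An \texorpdfstring{$\Einf$}{E-infinity}-operad that Is Not Universal}\label{app:einf}

We first construct a contractible space with a free involution and a semiflow that sends every point to one of two antipodal points in finite time.

Let $S^\infty$ be the unit sphere in the polynomial ring $\RR[z]$ for the $\ell^1$-norm on coefficients, with its colimit topology. It is a contractible simplicial complex. The polynomials with non-negative coefficients form a contractible subcomplex $C$, disjoint from $-C$. Let $Y$ be obtained by collapsing $C$ to a point $y_0$ and $-C$ to a point $-y_0$. Then $Y$ is a contractible CW complex with a free involution $y\mapsto-y$.

For $r\geq0$, send a polynomial $F(z)$ to the normalization of $F(z+r)$. This commutes with the involution and preserves $C$. It therefore induces a continuous action $\phi_r$ of the additive monoid $[0,\infty)$ on $Y$, which fixes $\pm y_0$. For large $r$, all the non-zero coefficients of $F(z+r)$ have the sign of the leading coefficient of $F$. So for each $y\in Y$ we have $\phi_r(y)\in\{\pm y_0\}$ for all large $r$.

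Let $P'(X)$ be the space of families
\[(r_p)_{p\in X}\ \text{in }[0,\infty),\qquad(y_{pq})_{p\neq q}\ \text{in }Y,\]
such that $y_{qp}=-y_{pq}$, and such that every $r_p\geq1$ if $|X|\geq2$. The composite of $(r,y)\in P'(X)$ with operations $(r^p,y^p)\in P'(X_p)$ is defined as follows.
\begin{itemize}
\item An input $i\in X_p$ is assigned $r_p+r^p_i$.
\item A pair $i\neq j$ in the same $X_p$ is assigned $y^p_{ij}$.
\item A pair $i\in X_p$, $j\in X_q$ with $p\neq q$ is assigned $\phi_{r^p_i+r^q_j}(y_{pq})$.
\end{itemize}
Composition is associative because $\phi_r\phi_{r'}=\phi_{r+r'}$, and the unit is $0\in P'(1)$. Each $P'(X)$ is a product of intervals and copies of $Y$, so it is contractible. A permutation of order two has no fixed points in $P'(X)$, since it exchanges some $p$ and $q$.

To deal with the odd primes, let $R$ be the operad for a commutative, non-associative product with a strict unit. It has one operation in each arity at most two. For $X\neq\emptyset$, the set $R(X)$ consists of the non-planar rooted binary trees with leaf set $X$. The automorphism group of such a tree is a $2$-group, so a permutation of odd prime order has no fixed points in $ER(X)$. Hence
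\[P=P'\times ER\]
is an $\Einf$-operad, and it agrees with $P'$ in arities at most two.

Composition at the output adds a constant to the $r_p$ and leaves $y$ unchanged, so $P$ is left cancellative. Let $\nu=(\nu_1,\nu_2,y)$ and $\mu=(\mu_1,\mu_2,y')$ be binary operations. Since $\nu_1\geq1$, there is an integer $k$ such that $\phi_{k\nu_1}$ sends both $y$ and $y'$ into $\{\pm y_0\}$. Replacing $\mu$ by $\bar\mu$ if necessary, we may assume that it sends them to the same point. Then
\[\nu[\mu_1+k\nu_1,\ \mu_2]=\mu[\nu_1+k\nu_1,\ \nu_2].\]
So $P$ has no independent pair. By Theorem~\ref{thm:converse}, no suboperad of $N_e^VP$ realizes $\tau_0$.

\end{document}
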